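\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{maincoro}{Main Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
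\numberwithin{equation}{section}

\title[Derived autoequivalences of orbifolds]{Derived autoequivalences of orbifolds with\\ ample or anti-ample canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the derived autoequivalences of the orbifold associated with a projective variety with quotient singularities and ample or anti-ample canonical class.
We prove that they are all standard under a condition on the tangent representations of the stabilizers. For a given stabilizer, the condition holds for all but finitely many representations, up to trivial summands.
For fivefolds with isolated singularities, we prove that a non-standard autoequivalence exists if and only if, at some point, the determinant one part of the stabilizer fixes no non-zero $2$-form.
\end{abstract}

\maketitle

\section{Introduction}

An autoequivalence of the derived category of a variety or a stack is called \emph{standard} if it is a composite of a shift, an automorphism and a twist by a line bundle.
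Bondal and Orlov \cite{BO01} proved that a smooth projective variety with ample or anti-ample canonical class has only standard autoequivalences.
For orbifolds this is no longer true: the stacky point of the weighted projective plane $\mathbb{P}(1,1,2)$ supports a spherical object.
The problem is thus to decide which orbifolds satisfy the conclusion of Bondal and Orlov.

Let $X$ be a complex projective variety of dimension $n\ge2$ with quotient singularities, and let $\cX$ be the associated smooth stack.
For a closed point $x$, let $V_x$ be the tangent space of $\cX$, let $G_x\subset GL(V_x)$ be the stabilizer, and set
$$H_x=G_x\cap SL(V_x).$$
Suppose that $K_X$ or $-K_X$ is ample.
Kawamata \cite[Section 7]{Ka04} treated the case where $K_X$ generates the local class groups. More generally, Ito and Olander \cite[Theorem 1.7]{IO26} showed that all autoequivalences are standard under a weaker hypothesis on $K_X$ when the powers of the canonical bundle contain all irreducible representations of the stabilizers.
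The latter condition means that $H_x=1$ for every $x$, so it excludes every Gorenstein singular point.
Without this condition, they proved that $\Aut D^b(\cX)$ is the semidirect product of the standard group and a group $\mathrm{Loc}(\cX)$ of local autoequivalences \cite[Theorem 1.6]{IO26}.
They computed $\mathrm{Loc}(\cX)$ for some surfaces by using \cite{IU05}.

In this article, we allow non-trivial groups $H_x$ in arbitrary dimension.
Let $H\neq1$ be a finite subgroup of $SL(V)$, and write $V=V^H\oplus N$ as representations of $H$.
We call $(H,V)$ \emph{admissible} if at least one of the following holds:
\begin{enumerate}[{\rm (A)}]
\item $N\cong U\oplus U\oplus N'$ with $U\ne0$, and the character $(\det U)^{-1}$ is trivial or occurs in $N'$;
\item $N\cong L\oplus L^{-1}\oplus N'$ with $\dim L=1$ and $N'\neq0$.
\end{enumerate}
Our first result is the following.

\begin{maintheorem}\label{MT1}
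Let $X$ be a complex projective variety with quotient singularities such that $K_X$ or $-K_X$ is ample.
Assume that $(H_x,V_x)$ is admissible whenever $H_x\neq1$.
Then every autoequivalence of $D^b(\cX)$ is standard, that is,
$$\Aut D^b(\cX)\cong(\Pic\cX\rtimes\Aut X)\times\Z.$$
\end{maintheorem}

The singularities need not be isolated, and the stabilizers need not be abelian.
A given group has only finitely many non-admissible representations $N$, and we obtain the following:

\begin{maincoro}\label{MC1}
Let $X$ be a complex projective variety with quotient singularities such that $K_X$ or $-K_X$ is ample. Let $c_x$ be the codimension of $V_x^{H_x}$ in $V_x$.
Assume that for every $x$ with $H_x\ne1$, either $c_x\ge3|H_x|^{3/2}$, or $H_x$ is abelian and $c_x\ge 2|H_x|-1$.
Then every autoequivalence of $D^b(\cX)$ is standard.
\end{maincoro}

The abelian bound is optimal up to a factor $2$ (Remark \ref{R:wps}).
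We also obtain a necessary and sufficient condition for several classes of isolated singularities.
We call $x$ a \emph{spherical point} if $(\bigwedge^iV_x)^{H_x}=0$ for all $0<i<n$.

\begin{maintheorem}\label{MT2}
Let $X$ be a complex projective variety of dimension $n\ge2$ with isolated quotient singularities such that $K_X$ or $-K_X$ is ample.
Assume that one of the following holds at each singular point $x$:
\begin{enumerate}[{\rm (i)}]
\item $n\in\{2,3,5\}$;
\item $n=4$ and $H_x$ is cyclic;
\item $H_x$ consists of scalar matrices;
\item $|H_x|\le5$.
\end{enumerate}
Then $D^b(\cX)$ has a non-standard autoequivalence if and only if $X$ has a spherical point.
\end{maintheorem}

In particular, the problem is solved for all fivefolds with isolated quotient singularities.
The cases $n=2,3$ already follow from the results quoted above together with known twist functors, and are included for completeness.

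Our results have an existence part and a rigidity part.
For the existence, we use the twist functors of \cite{ST01,BPP17}.
For the rigidity, we show that an autoequivalence sends vector bundles to shifted vector bundles.
This reduces to a statement on equivariant complexes over a power series ring (Theorem \ref{T:local}), for which we have two different arguments.
In Case (A), such a complex carries an action of $\slt$. Its highest and lowest weight parts are then isomorphic, which yields an invariant self-extension of too large a weight unless the action on the generators is trivial.
In Case (B), we restrict the complex to two crossing hyperplanes and record its gluing in a graph. Rigidity forces this graph to be a forest, and then a single edge.

Some of the ingredients are familiar.
The equivariance of rigid objects under connected groups is a standard principle (see, e.g., \cite{Po11}).
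Comparing the two ends of a minimal complex is the usual way to compute the derived Picard group of a local ring (cf.\ \cite{Ye99}).
The gluing in Case (B) is similar to that for nodal algebras in \cite{BD04}, and the absence of cycles is in the spirit of \cite{Ri98}.

The article is arranged as follows.
In Section 2, we collect facts on orbifolds and equivariant complexes.
In Section 3, we state the local theorem and make a first reduction.
Cases (A) and (B) are treated in Sections 4 and 5.
In Section 6, we prove Main Theorem \ref{MT1}.
In Section 7, we study admissible and spherical points, and prove Main Corollary \ref{MC1} and Main Theorem \ref{MT2}.

\medskip
\begin{center}
{\bf Notations}\\[4pt]
\begin{small}
\begin{tabular}{ll}
$\pi:\cX\to X$& the smooth stack associated with $X$.\\
$X^\circ$& the smooth locus of $X$, viewed also as an open substack of $\cX$.\\
$\omega$& the canonical line bundle of $\cX$.\\
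$S$, $\m$& the ring of formal functions on $V$ at $0$, and its maximal ideal.\\
$\Omega$& the complement in $\Spec S$ of the fixed locus $V^H$.\\
$\End^\bullet(T)$& the complex of $S$-linear endomorphisms of a complex $T$.\\
$\cC$& the subcomplex $\End^\bullet(T)^H$ of invariants.
\end{tabular}
\end{small}
\end{center}

\section{Preliminaries}

\subsection{Orbifolds and their derived categories}\label{S:orb}
Autoequivalences are exact and $\C$-linear, and functors on derived categories are derived.
A vector bundle is always placed in degree $0$.

Let $X$ be a normal projective variety of dimension $n$ with quotient singularities, and let $\pi:\cX\to X$ be the associated smooth stack (\cite[Section 4]{Ka04}).
The map $\pi$ is an isomorphism over $X^\circ$, whose complement has codimension at least $2$.
Hence morphisms between vector bundles extend uniquely from $X^\circ$ to $\cX$, and so do line bundles.
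The functor $\pi_*$ is exact on coherent sheaves, and $\Aut\cX=\Aut X$ (\cite[Theorem 4.6]{FMN10}).
The Serre functor of $D^b(\cX)$ is $-\otimes\omega[n]$. Thus every autoequivalence commutes with $-\otimes\omega$.

Over an \'etale neighborhood of $x$, the stack $\cX$ is of the form $[Y/G_x]$, where $Y$ is smooth and affine and $G_x$ fixes the point over $x$.
We may assume that $\omega_Y$ is generated by a section on which $G_x$ acts by $\det^{-1}$. Then
\begin{equation}\label{Eq:stab}
H_{x'}\cong\{g\in H_x\mid gy=y\}\quad\text{for any closed point $y\in Y$ over $x'$.}
\end{equation}
The action on the completed local ring at the point over $x$ can be linearized.

Recall that a sequence $(L_k)_{k\in\Z}$ of coherent sheaves is \emph{ample} if, for every coherent sheaf $F$ and all $k\ll0$, the map $\Hom(L_k,F)\otimes L_k\to F$ is surjective, $\Ext^{i}(L_k,F)=0$ for $i>0$, and $\Hom(F,L_k)=0$.

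\begin{lemma}\label{L:ample}
An autoequivalence of $D^b(\cX)$ whose restriction to the full subcategory of vector bundles is isomorphic to the inclusion is isomorphic to the identity.
\end{lemma}
\begin{proof}
Let $\cO_X(1)$ be very ample.
By \cite[Theorem 4.2]{Ka04}, there is a vector bundle $\mathcal{A}$ such that every coherent sheaf is a quotient of a sum of copies of $L_k=\mathcal{A}\otimes\pi^*\cO_X(k)$ for some $k<0$, and hence for all $k\ll0$.
The second condition for ampleness is Serre vanishing.
The third holds because $\pi_*\cH om(F,\mathcal{A})$ is torsion-free.
An autoequivalence which is isomorphic to the identity on the full subcategory formed by an ample sequence is isomorphic to the identity (\cite[Proposition 2.16]{Or97}, \cite[Proposition 4.23]{Hu06}).
\end{proof}

\subsection{Equivariant complexes}
Let $H$ be a finite subgroup of $GL(V)$ and let $S$ be the completion of $\mathrm{Sym}(V^*)$.
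Every bounded complex of finitely generated $H$-equivariant $S$-modules is quasi-isomorphic to a \emph{minimal} complex
$$T=(S\otimes W,d).$$
Here $W=\bigoplus_i W^i$ is a finite-dimensional graded representation of $H$, and $d$ is $H$-invariant with entries in $\m$.
We have $\End^\bullet(T)=S\otimes\End W$, with differential $[d,\cdot\,]$.
If $W\neq0$, then the identity of $T$ is not null-homotopic.

\begin{lemma}\label{L:ends}
If $T$ is minimal and $\Ext^i_S(T,T)=0$ for all $i>0$, then $W$ is concentrated in one degree.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the lowest and highest degrees of $W$.
By minimality, $\Ext_S^{b-a}(T,T)\otimes_SS/\m=\Hom(W^a,W^b)\ne0$. Hence $a=b$.
\end{proof}

\subsection{Lifting vector fields}
Let $\s$ be a subalgebra of $\mathfrak{gl}(V)$ commuting with $H$.
We assume that $\s\cong\slt$, or that $\s$ is spanned by one diagonalizable element. Then $\s$ acts on $S$ by derivations.
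By an \emph{action} of $\s$ on an equivariant free $S$-module $P$ of finite rank, we mean a representation $\xi\mapsto D_\xi$ commuting with $H$ such that
$$D_\xi(fp)=\xi(f)p+fD_\xi(p)\qquad(f\in S,\ p\in P)$$
and such that each $P/\m^kP$ is a semisimple $\s$-module.
The last condition is automatic for $\slt$.

\begin{lemma}\label{L:lift}
\begin{enumerate}[{\rm (1)}]
\item If $\s$ acts on $P$, then $P\cong S\otimes(P/\m P)$ with the diagonal actions of $H$ and $\s$.
\item If $T$ is minimal and $\Ext^1_S(T,T)^H=0$, then $\s$ acts on the terms of $T$ so as to commute with $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By semisimplicity, an $(H,\s)$-equivariant section $P/\m P\to P/\m^kP$ lifts to $P/\m^{k+1}P$.
In the limit we obtain a section $P/\m P\to P$, which proves (1).

For $\xi\in\s$, the element $\xi(d)$ obtained by differentiating the entries of $d$ is an invariant cocycle of degree $1$.
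It is a coboundary, so there is $a\in\End^0(T)^H$ such that $\xi+a$ commutes with $d$.
Let $\mathfrak e$ be the Lie algebra of all pairs $(\xi,\xi+a)$ with this property. It surjects onto $\s$.

Suppose that $\s\cong\slt$, and let $\mathfrak e_k$ be the image of $\mathfrak e$ in $\s\oplus\End_\C(T/\m^kT)$.
The maps $\mathfrak e_{k+1}\to\mathfrak e_k\to\s$ are surjections of finite-dimensional Lie algebras.
By Levi's theorem, we can successively choose compatible sections $\s\to\mathfrak e_k$. Their limit is the required action.

Suppose that $\s=\C\xi$, and put $D=\xi+a$.
The semisimple parts of $D$ on the spaces $T/\m^kT$ are compatible and commute with $d$ and $H$.
If $\xi(f)=cf$, then $Df=f(D+c)$ as operators, so $f$ shifts the generalized eigenvalues of $D$ by $c$.
Hence the limit of the semisimple parts satisfies the Leibniz rule, which proves (2).
\end{proof}

\section{Rigid complexes which are free off the fixed locus}\label{S:local}

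Let $H\ne1$ be a finite subgroup of $SL(V)$.
Then $V^H$ has codimension at least $2$, so $\Gamma(\Omega,\cO)=S$.
We consider a minimal complex $T=(S\otimes W,d)$ and an equivariant free module $E$ of finite rank which satisfy the following conditions:
\begin{enumerate}[(R1)]
\item $T|_\Omega$ has cohomology only in degree $0$, and $\cH^0(T)|_\Omega\cong E|_\Omega$ equivariantly;
\item $\Ext^i_S(T,T)^H=0$ for all $i\neq0$;
\item the map $\Ext^0_S(T,T)^H\to\End_S(E)^H$ given by restriction to $\Omega$ is bijective.
\end{enumerate}
Note that $E=\Gamma(\Omega,\cH^0(T))$.

\begin{theorem}\label{T:local}
If $(H,V)$ is admissible and {\rm (R1)--(R3)} hold, then $W$ is concentrated in degree $0$.
\end{theorem}

Write $E=S\otimes\bar E$ with $\bar E=E/\m E$.
By (R3), a decomposition of $\bar E$ into irreducible representations gives orthogonal idempotents of $T$ in the equivariant derived category.
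These split, and each summand again satisfies (R1)--(R3).
Therefore, in the proof of Theorem \ref{T:local}, we may and do assume that
\begin{equation}\label{Eq:irr}
\bar E\ \text{is an irreducible representation of}\ H.
\end{equation}
In both Cases (A) and (B), we set $V_0=V^H\oplus N'$ and let $S_0$ be the ring of formal functions on $V_0$.

\section{Case (A): $N\cong U\oplus U\oplus N'$}\label{S:A}

\subsection{The action of $\slt$}
Write $V=(U\otimes\C^2)\oplus V_0$ and let $\slt=\langle e,h,f\rangle$ act through $\C^2$.
Then $S=S_0[[x,y]]$, where $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$ are corresponding coordinates on the two copies of $U$.
The $h$-weights of $x_i$, $y_i$ and $S_0$ are $1$, $-1$ and $0$, respectively.

By Lemma \ref{L:lift}, we may assume that $\slt$ acts on each $W^i$, commuting with $H$, and that $d$ is invariant under the diagonal action.
The operators $D_\xi$ act on $H^0(T)$ and on its localizations, and hence on $E$.
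By \eqref{Eq:irr} and Schur's lemma, $\slt$ acts trivially on $\bar E$.
By (R2), (R3) and Lemma \ref{L:lift} (1), the complex $\cC=\End^\bullet(T)^H$ has cohomology only in degree $0$, and
\begin{equation}\label{Eq:H0}
H^0(\cC)\cong(S\otimes\End\bar E)^H
\end{equation}
as modules over $S^H$ and $\slt$, where $\slt$ acts on the right-hand side only through $S$.

Let $W_j$ be the weight $j$ subspace of $W$, and let $w\ge0$ be the highest weight.
Write $d=\sum x^\alpha y^\beta d_{\alpha\beta}$ with $d_{\alpha\beta}\in S_0\otimes\End W$.
Then $d_{\alpha\beta}$ has weight $|\beta|-|\alpha|$.
The ideal $(x,y)$ is $\slt$-stable, so $d_{00}$ commutes with $\slt$.
Hence $F_j=(S_0\otimes W_j,d_{00})$ is a minimal equivariant complex over $S_0$, and $e^w$ gives an isomorphism
\begin{equation}\label{Eq:ends}
F_{-w}\cong F_w.
\end{equation}
Set $F=F_w$. This complex is non-zero.

\begin{lemma}\label{L:char}
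$(\det U\otimes\Ext^*_{S_0}(F,F))^H\neq0$.
\end{lemma}
\begin{proof}
If $\det U$ is trivial, then the identity of $F$ gives a non-zero element.
Otherwise, $V_0$ has a line with character $(\det U)^{-1}$ as a direct summand. Let $z$ be the corresponding coordinate.
Then $z$ has character $\det U$, and the cocycle $\partial d_{00}/\partial z$ has character $(\det U)^{-1}$.
If its class in $\Ext^1_{S_0}(F,F)$ is non-zero, we are done.

Suppose that this class is zero.
Then there is $a\in\End^0(F)$ such that $\nabla=\partial/\partial z+a$ commutes with the differential of $F$.
The commutator with $\nabla$ preserves null-homotopic $S_0$-linear maps, and it sends $z^k\,\mathrm{id}$ to $kz^{k-1}\,\mathrm{id}$.
Since $\mathrm{id}$ is not null-homotopic, neither is $z^k\,\mathrm{id}$ for any $k\geq0$.
For $k=|H|-1$, this map has character $(\det U)^{-1}$.
\end{proof}

\subsection{The highest weight of the endomorphism complex}
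Choose a homogeneous system of parameters $\theta_1,\dots,\theta_r$ of $\C[x]^H$, and set
$$C_+=\C[x]/(\theta_1(x),\dots,\theta_r(x)),\qquad C_-=\C[y]/(\theta_1(y),\dots,\theta_r(y)).$$
The algebra $C_+$ is a finite-dimensional graded complete intersection.
Its component of top degree $t$ is spanned by the Jacobian $J=\det(\partial\theta_i/\partial x_j)$ (\cite{SS75}).
The form $d\theta_1\wedge\dots\wedge d\theta_r=J\,dx_1\wedge\dots\wedge dx_r$ is invariant, so $J$ has character $\det U$.

\begin{proposition}\label{P:w0}
We have $w=0$.
\end{proposition}
\begin{proof}
Let $\theta$ be the sequence of the $2r$ elements $\theta_i(x)$ and $\theta_i(y)$.
These are $H$-invariant eigenvectors of $h$, and they form a regular sequence on $S$.
The terms of $\cC$ and the module \eqref{Eq:H0} are $S^H$-direct summands of free $S$-modules, so $\theta$ is regular on them as well.
Reducing by one element of $\theta$ at a time, we see that
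$$\cC/\theta\cC=(C_+\otimes C_-\otimes S_0\otimes\End W)^H$$
has total cohomology $(C_+\otimes C_-\otimes S_0\otimes\End\bar E)^H$, compatibly with $h$.
In particular, all weights of this cohomology are at most $t$.

On the other hand, $\cC/\theta\cC$ is the direct sum of its weight subcomplexes, and the one of weight $t+2w$ is
$$\big(\C J\otimes1\otimes S_0\otimes\Hom(W_{-w},W_w)\big)^H.$$
We compute its differential.
A term $x^\alpha y^\beta d_{\alpha\beta}$ with $\alpha\neq0$ contributes nothing, since $x_iJ=0$ in $C_+$.
If $\alpha=0$ and $\beta\ne0$, then $d_{\alpha\beta}$ has positive weight, so its composites on either side with an element of $\Hom(W_{-w},W_w)$ vanish.
Thus only $d_{00}$ contributes.
By \eqref{Eq:ends}, the cohomology of this subcomplex is
$$(\det U\otimes\Ext^*_{S_0}(F_{-w},F_w))^H\cong(\det U\otimes\Ext^*_{S_0}(F,F))^H,$$
which is non-zero by Lemma \ref{L:char}. Hence $t+2w\le t$.
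\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local} in Case {\rm (A)}]
By Proposition \ref{P:w0}, every entry of $d$ has weight $0$ and lies in $\m$.
Such an element is killed by the quotient map $S\to\C[[x]]$.
Hence $T\otimes_S\C[[x]]$ has zero differential.
Since $U\ne0$ and $U^H=0$, the generic point of $\Spec\C[[x]]$ lies in $\Omega$.
By (R1), the fiber of $T$ at this point has cohomology only in degree $0$. Therefore $W$ is concentrated in degree $0$.
\end{proof}

\section{Case (B): $N\cong L\oplus L^{-1}\oplus N'$}\label{S:B}

\subsection{Restriction to two hyperplanes}
Write $S=S_0[[x,y]]$, where $x$ and $y$ are now the coordinates on $L$ and $L^{-1}$. The product $xy$ is $H$-invariant.
Apply Lemma \ref{L:lift} to $\xi=x\partial_x-y\partial_y$, and let $D$ be the resulting operator on $T$.
It acts on the complexes
$$T_+=T/yT,\qquad T_-=T/xT,\qquad T_0=T/(x,y)T.$$
In this section, an endomorphism of one of these complexes is called \emph{symmetric} if it is an $S$-linear chain map of degree $0$ commuting with $H$ and $D$.

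\begin{lemma}\label{L:glue}
For every symmetric endomorphism $p$ of $T_0$, there are symmetric endomorphisms $a_\pm$ of $T_\pm$ such that $p=a_+|_{T_0}-a_-|_{T_0}$.
\end{lemma}
\begin{proof}
We have an exact sequence of complexes
$$0\to\cC/xy\,\cC\to\End^\bullet(T_+)^H\oplus\End^\bullet(T_-)^H\to\End^\bullet(T_0)^H\to0,$$
in which the surjection is the difference of the restrictions.
By (R2), $H^1(\cC)=H^2(\cC)=0$, and so $H^1(\cC/xy\,\cC)=0$.
Hence the surjection is also surjective on cocycles of degree $0$.
Each of these complexes is the product of its eigenspaces for $[D,\cdot\,]$. We lift $p$ to a cocycle and take its component of eigenvalue $0$.
\end{proof}

\begin{definition}\label{D:mark}
A \emph{marking} is a finite bipartite graph, possibly with multiple edges, whose vertices are divided into positive and negative ones, together with decompositions
$$T_+=\bigoplus_{v\ \text{positive}}T_v,\qquad T_-=\bigoplus_{v\ \text{negative}}T_v,\qquad T_0=\bigoplus_{\epsilon\ \text{an edge}}T_\epsilon$$
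into non-zero subcomplexes of $S$-modules stable under $H$ and $D$. We require the following:
\begin{enumerate}[(a)]
\item the image of $T_v$ in $T_0$ is the sum of the $T_\epsilon$ over the edges $\epsilon$ at $v$;
\item $D$ acts on each $T_\epsilon$ by a scalar, and distinct edges at the same vertex have distinct scalars.
\end{enumerate}
\end{definition}

Markings exist: take one vertex of each sign, and one edge for each eigenspace of $D$ on $T_0$.
A marking has at most $2\dim W$ vertices, and it has no isolated vertex by Nakayama's lemma.
From now on, we fix a marking with the largest possible number of vertices.

\subsection{The graph of a maximal marking}

\begin{proposition}\label{P:forest}
The graph has no cycle.
\end{proposition}
\begin{proof}
Let $p_v$ and $p_\epsilon$ be the projections onto $T_v$ and $T_\epsilon$.
Fix an edge $\epsilon_0$, and let $a_\pm$ be given by Lemma \ref{L:glue} for $p=p_{\epsilon_0}$.
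Set $b_\pm=\sum_vp_va_\pm p_v$, where $v$ runs over the vertices of the given sign.
If $\epsilon\neq\epsilon'$ are edges at the same vertex, then $p_{\epsilon'}(a_\pm|_{T_0})p_\epsilon=0$ by (b).
Hence $b_\pm|_{T_0}=\sum_\epsilon p_\epsilon(a_\pm|_{T_0})p_\epsilon$.
Thus the symmetric endomorphisms $b_\pm$ preserve all the summands of the marking, and
\begin{equation}\label{Eq:diff}
b_+-b_-=\delta_\epsilon\ \text{ on } T_\epsilon,\qquad\text{where $\delta_{\epsilon_0}=1$ and $\delta_\epsilon=0$ for $\epsilon\neq\epsilon_0$}.
\end{equation}

An $S$-linear endomorphism of a finitely generated $S$-module $P$ has the same set of eigenvalues on all the spaces $P/\m^kP$ with $k\geq 1$.
Passing to the limit, we obtain a finite decomposition of $P$ into generalized eigenspaces, which is functorial.
Let $T_{v,\lambda}$ be the generalized eigenspaces of $b_\pm$ on $T_v$, and let $T_{\epsilon,\lambda}$ be those of $b_+$ on $T_\epsilon$.
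By \eqref{Eq:diff}, the non-zero ones form a new marking: if $\epsilon$ joins the positive vertex $v$ to the negative vertex $v'$, then $(\epsilon,\lambda)$ joins $(v,\lambda)$ to $(v',\lambda-\delta_\epsilon)$.
Condition (b) still holds, because distinct new edges at a new vertex come from distinct old edges.

By maximality, each $T_v$ has a single eigenvalue $\lambda_v$.
Then $\lambda_v-\lambda_{v'}=\delta_\epsilon$ for every edge $\epsilon$ with positive end $v$ and negative end $v'$.
Consequently, the ends of $\epsilon_0$ cannot be joined by a path avoiding $\epsilon_0$.
Since $\epsilon_0$ was arbitrary, there is no cycle.
\end{proof}

\begin{lemma}\label{L:leaf}
If $\epsilon$ is the only edge at a vertex $v$, then $T_\epsilon$ is a free $S_0$-module placed in degree $0$.
\end{lemma}
\begin{proof}
By symmetry, we may assume that $v$ is positive.
By Lemma \ref{L:lift} (1) for the ring $S_0[[x]]$, we can write $T_v=S_0[[x]]\otimes W_v$, where $D$ acts on $W_v$ by a scalar.
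The entries of the differential of $T_v$ are then killed by $\xi$, so they lie in the maximal ideal of $S_0$.
Hence $T_v\otimes_S\C((x))$ has zero differential.
It is a direct summand of the fiber of $T$ at the generic point of the $x$-axis, and this point lies in $\Omega$ because $L$ is non-trivial.
By (R1), $W_v$ is concentrated in degree $0$. Finally, $T_\epsilon=S_0\otimes W_v$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local} in Case {\rm (B)}]
The representation $N'$ is non-zero, has no invariants and has trivial determinant. Hence $\dim N'\ge2$.
The complement of $\Omega_0=\Omega\cap\Spec S_0$ in $\Spec S_0$ therefore has codimension at least $2$, and (R1) gives
$$\Gamma(\Omega_0,\cH^0(T_0))\cong S_0\otimes\bar E.$$
This equivariant module is indecomposable by \eqref{Eq:irr}.
It is the direct sum of the modules $\Gamma(\Omega_0,\cH^0(T_\epsilon))$.
By Lemma \ref{L:leaf}, the summand for $\epsilon$ is non-zero if one end of $\epsilon$ is a leaf.
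Hence all leaves of the graph lie on the same edge.

By Proposition \ref{P:forest}, each connected component is a tree with at least two leaves.
So the graph consists of a single edge $\epsilon$ and its two ends.
Thus $T_0=T_\epsilon$ is concentrated in degree $0$, and so is $W$.
\end{proof}

\section{Autoequivalences of orbifolds}\label{S:global}

In this section, $X$ is as in Main Theorem \ref{MT1} and $\Phi$ is an autoequivalence of $D^b(\cX)$.
Fix a very ample line bundle $\cO_X(1)$ such that $\pi^*\cO_X(1)\cong\omega^q$ for an integer $q\neq0$.

\subsection{Images of vector bundles}

\begin{lemma}\label{L:CM}
Let $P$ be a non-zero vector bundle on $\cX$ and let $T=\Phi(P)$. For every $j\in\Z$, the complex
$$\cF_j=\pi_*(R\cH om(T,T)\otimes\omega^j)$$
is a maximal Cohen--Macaulay sheaf in degree $0$. It has the same Hilbert polynomial as $\pi_*(\cH om(P,P)\otimes\omega^j)$.
\end{lemma}
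\begin{proof}
Since $\Phi$ commutes with $-\otimes\omega$, we have
$$\mathbb{H}^i(X,\cF_j(k))\cong\Ext^i(T,T\otimes\omega^{j+qk})\cong\Ext^i(P,P\otimes\omega^{j+qk}).$$
For $k\gg0$, the left-hand side is $H^0(X,\cH^i(\cF_j)(k))$, and the right-hand side vanishes unless $i=0$.
Hence $\cF_j$ is a sheaf with the stated Hilbert polynomial.
For $k\ll0$, the right-hand side vanishes unless $i=n$, by Serre duality on $\cX$.
By Serre duality on the ambient projective space, this means that $\cF_j$ has depth $n$ at each closed point of its support.
\end{proof}

Let $x$ be a closed point and let $S$ be the ring of formal functions on $V_x$.
Let $\hat T$ be a minimal $G_x$-equivariant complex representing the pull-back of $T$ to $\Spec S$.
The completion of $\cF_j$ at $x$ is $(\End^\bullet(\hat T)\otimes\det^{-j})^{G_x}$.
Summing over $0\le j<[G_x:H_x]$, we obtain from Lemma \ref{L:CM} that
\begin{equation}\label{Eq:loc}
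\begin{gathered}
\Ext^i_S(\hat T,\hat T)^{H_x}=0\quad\text{for } i\neq0,\\
\Ext^0_S(\hat T,\hat T)^{H_x}\ \text{is maximal Cohen--Macaulay over } S^{G_x}.
\end{gathered}
\end{equation}
By Lemma \ref{L:ends}, $T$ is a shifted vector bundle near any point with $H_x=1$.
As $X^\circ$ is connected, $T|_{X^\circ}$ is a shifted vector bundle.

\begin{proposition}\label{P:bundle}
Let $T=\Phi(P)$ for a non-zero vector bundle $P$.
If $T|_{X^\circ}\cong Q|_{X^\circ}$ for some vector bundle $Q$ on $\cX$, then $T\cong Q$.
\end{proposition}
\begin{proof}
Let $\Sigma\subset\cX$ be the closed set where $T$ is not a vector bundle in degree $0$.
The given isomorphism extends to $\cX\setminus\Sigma$, so it suffices to show that $\Sigma=\emptyset$.

Suppose otherwise, and choose a closed point $x\in\Sigma$ for which $|H_x|$ is minimal. Set $H=H_x$.
If $H=1$, then $T$ is a shifted vector bundle near $x$, and the shift is zero since $X^\circ$ is dense. Hence $H\neq1$.
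By \eqref{Eq:stab} and minimality, $H$ fixes every closed point of the preimage of $\Sigma$ in the chart $Y$.
Thus $\Omega\subset\Spec S$ maps to $\cX\setminus\Sigma$.

We regard $\hat T$ as an $H$-equivariant complex, and let $E$ be the pull-back of $Q$ to $\Spec S$.
Then (R1) holds, and (R2) is the first line of \eqref{Eq:loc}.
The map in (R3) is a homomorphism of reflexive $S^{G_x}$-modules, by the second line of \eqref{Eq:loc}.
It is an isomorphism away from the image of the $G_x$-stable subspace $V_x^H$, which has codimension at least $2$. Hence (R3) holds.
By Theorem \ref{T:local}, $\hat T$ is a free module in degree $0$. This contradicts $x\in\Sigma$.
\end{proof}

\subsection{Proof of Main Theorem \ref{MT1}}
First, let $T=\Phi(\cO_\cX)$.
We have $T|_{X^\circ}\cong Q^\circ[k]$ for a vector bundle $Q^\circ$ and an integer $k$.
By Lemma \ref{L:CM}, $\cF_0$ has rank $1$, so $Q^\circ$ is a line bundle. It extends to a line bundle $Q$ on $\cX$.
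Proposition \ref{P:bundle}, applied to $\Phi[-k]$, gives $T\cong Q[k]$.
After composing $\Phi$ with a standard autoequivalence, we may therefore assume that $\Phi(\cO_\cX)\cong\cO_\cX$.

Next, let $M=-\otimes\pi^*\cO_X(1)$, and fix isomorphisms $\Phi M\cong M\Phi$ and $\Phi(\cO_\cX)\cong\cO_\cX$.
For $F\in D^b(\cX)$, set
$$\Gamma^i(F)=\bigoplus_{k\ge0}\Hom(\cO_\cX,M^kF[i]).$$
The ring $R=\Gamma^0(\cO_\cX)=\bigoplus_kH^0(X,\cO_X(k))$ acts on $\Gamma^i(F)$ by $m\cdot s=M^l(m)\circ s$ for $s$ of degree $l$.
The associated sheaf on $X=\mathrm{Proj}\,R$ is $\cH^i(\pi_*F)$.
The functor $\Phi$ induces a graded automorphism $\alpha$ of $R$ and $\alpha$-semilinear isomorphisms $\Gamma^i(F)\cong\Gamma^i(\Phi F)$, natural in $F$.
Hence there is $\varphi\in\Aut X=\Aut\cX$ such that $\cH^i(\pi_*\Phi F)\cong\varphi_*\cH^i(\pi_*F)$, naturally in $F$.
Replacing $\Phi$ by $\varphi^*\Phi$, we may assume that $\varphi$ is the identity.

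Now let $P$ be a vector bundle.
We have obtained an isomorphism $\Phi(P)|_{X^\circ}\cong P|_{X^\circ}$ which is natural in $P$.
By Proposition \ref{P:bundle}, $\Phi(P)$ is a vector bundle.
So the isomorphism extends uniquely to $\cX$, and the extension is again natural in $P$.
By Lemma \ref{L:ample}, $\Phi$ is isomorphic to the identity.

Thus every autoequivalence is standard.
A standard autoequivalence determines its shift and line bundle through the image of $\cO_\cX$, and its automorphism through the images of skyscraper sheaves. This gives the stated group structure. \qed

\section{Admissible points and spherical points}

\subsection{Fixed loci of large codimension}
Main Corollary \ref{MC1} follows from Main Theorem \ref{MT1} and the next lemma.

\begin{lemma}\label{L:bound}
If $(H,V)$ does not satisfy {\rm (A)}, then $\dim N<3|H|^{3/2}$.
If in addition $H$ is abelian, then $\dim N\le2|H|-2$.
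\end{lemma}
\begin{proof}
Write $N=\bigoplus_iN_i^{\oplus m_i}$ with distinct non-trivial irreducible representations $N_i$.
Let $U_1,\dots,U_\ell$ be a list containing each $N_i$ exactly $\lfloor m_i/2\rfloor$ times.
Since (A) fails, no non-empty sublist has a direct sum with trivial determinant.
Hence the characters $\chi_j=\det(U_1\oplus\dots\oplus U_j)$, $1\le j\le\ell$, are non-trivial and distinct. In particular, $\ell<|H|$.
Since $\dim N_i\le|H|^{1/2}$ and $\sum_i\dim N_i<|H|$, we obtain $\dim N<2|H|^{3/2}+|H|\le3|H|^{3/2}$.

Suppose that $H$ is abelian, and let $b$ be the number of odd $m_i$.
If $m_i$ is odd, then $N_i^{-1}\ne\chi_j$ for all $j$, again because (A) fails.
Hence $\ell+b\le|H|-1$, and $\dim N=2\ell+b\le2|H|-2$.
\end{proof}

\begin{remark}
Condition (A) also holds in many cases of small codimension.
For instance, if $H\subset SL(U)$ is any non-trivial finite group, then $(H,U\oplus U)$ is admissible.
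As a global example, let $Z$ be a smooth projective variety of dimension $m\ge2$ with $K_Z$ or $-K_Z$ ample, and let $G$ be a group of even permutations of $r$ letters.
At each point of $[Z^r/G]$, the tangent representation is a sum of $m$ copies of a permutation representation of determinant $1$.
Hence $[Z^r/G]$ has only standard autoequivalences.
\end{remark}

\subsection{Non-standard autoequivalences at spherical points}
The following is a direct application of known twist functors.

\begin{proposition}\label{P:twist}
If $n\ge2$ and $X$ has a spherical point, then $D^b(\cX)$ has a non-standard autoequivalence.
\end{proposition}
\begin{proof}
Let $x$ be a spherical point and let $m=[G_x:H_x]$.
For $i\in\Z/m\Z$, let $E_i$ be the skyscraper sheaf at $x$ with $G_x$ acting by $\det^{-i}$.
Then $E_i\otimes\omega\cong E_{i+1}$ and
$$\Ext^k(E_i,E_j)=\big(\textstyle\bigwedge^kV_x\otimes\det^{i-j}\big)^{G_x}.$$
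This space is one-dimensional if $(k,j)=(0,i)$ or $(n,i+1)$, and is zero otherwise.
So $E_0$ is a spherical object if $m=1$. If $m\geq2$, the $E_i$ form an exceptional cycle: they are exceptional, the Serre functor permutes them cyclically up to shift, and $\Ext^*(E_i,E_j)=0$ unless $j\in\{i,i+1\}$.
In both cases, the twist
$$\Psi(F)=\mathrm{Cone}\Big(\bigoplus_iR\Hom(E_i,F)\otimes E_i\to F\Big)$$
is an autoequivalence, by \cite[Proposition 2.10]{ST01} and the theorem on exceptional cycles in \cite{BPP17}, respectively.
By Serre duality, $\Psi(\cO_\cX)$ is the cone of a map $E_{-1}[-n]\to\cO_\cX$.
It has non-zero cohomology in degrees $0$ and $n-1$, so $\Psi$ is not standard.
\end{proof}

\subsection{Classification results for isolated singularities}
At an isolated singular point, $H_x$ acts freely on $V_x\setminus\{0\}$.
If $H_x\neq1$, then $N=V_x$.

\begin{proposition}\label{P:dich}
Let $H\neq1$ be a finite subgroup of $SL(V)$ acting freely on $V\setminus\{0\}$, and let $n=\dim V$.
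Assume that $(\bigwedge^iV)^H\neq0$ for some $0<i<n$.
If one of the conditions {\rm (i)--(iv)} in Main Theorem \ref{MT2} holds for $H$, then $(H,V)$ is admissible.
\end{proposition}
\begin{proof}
We have $V^H=0$ and $\bigwedge^{n-i}V\cong(\bigwedge^iV)^*$.
Hence $n\ge4$, and $(\bigwedge^2V)^H\neq0$ if $n\le5$.
If $V$ contains $L\oplus L^{-1}$ for a character $L$, then (B) holds. We assume from now on that it does not.

Suppose that (i) or (ii) holds.
A finite subgroup of $SL_n(\C)$ acting freely on $\C^n\setminus\{0\}$ is cyclic when $n$ is an odd prime (\cite{KN12}).
So $H$ is cyclic in both cases.
Then $(\bigwedge^2V)^H\neq0$ gives a summand $L\oplus L^{-1}$, which we have excluded.

Suppose that (iii) holds, so that $H$ is the group of $k$-th roots of unity for a divisor $k$ of $n$.
Our assumption on $\bigwedge^iV$ gives $k<n$, and hence $n\ge2k$.
Then (A) holds with $\dim U=k$.

Suppose that (iv) holds. Then $H$ is cyclic and $V$ is a sum of faithful characters.
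If $|H|\le4$, then only one character occurs, and we are in case (iii).
Let $|H|=5$ and assume that $H$ is not scalar. For a suitable character $\chi$,
$$V\cong\chi^{\oplus a}\oplus(\chi^2)^{\oplus b},\qquad a,b\ge1,\quad a+2b\equiv0\pmod5.$$
If $a+2b=5$, then $(\bigwedge^iV)^H=0$ for all $0<i<n$. Hence $a+2b\ge10$.
We verify (A) as follows.
\begin{itemize}
\item If $b\le2$, then $a\ge6$. Take $U=\chi^{\oplus3}$, for which $(\det U)^{-1}=\chi^2$.
\item If $b\ge3$ and $a\ge2$, take $U=\chi\oplus\chi^2$, for which $(\det U)^{-1}=\chi^2$.
\item If $b\ge3$ and $a=1$, then $b\ge7$. Take $U=(\chi^2)^{\oplus2}$, for which $(\det U)^{-1}=\chi$.
\end{itemize}
In each case, $(\det U)^{-1}$ occurs in the complement of $U\oplus U$.
\end{proof}

If $X$ is as in Main Theorem \ref{MT2} and has no spherical point, then Proposition \ref{P:dich} shows that Main Theorem \ref{MT1} applies.
Together with Proposition \ref{P:twist}, this proves Main Theorem \ref{MT2}.

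\begin{remark}\label{R:wps}
Let $X=\mathbb{P}(1,\dots,1,k)$ have dimension $n\geq2$, with $k\ge2$.
At the singular point, $H_x$ is the scalar group of order $\gcd(n,k)$.
By Main Theorem \ref{MT2}, $D^b(\cX)$ has a non-standard autoequivalence if and only if $n$ divides $k$.
For $k=n$ we have $c_x=|H_x|$, so the bound $2|H_x|-1$ in Main Corollary \ref{MC1} cannot be lowered to $|H_x|$.
\end{remark}

\begin{remark}
We do not claim that admissibility is necessary in Main Theorem \ref{MT1}, and we have not classified all isolated singularities.
For cyclic groups, the first cases which are neither spherical nor admissible occur in dimension $6$.
An example is the singularity $\frac1{19}(1,2,16,4,5,10)$.
We do not know whether such a point can support a non-standard autoequivalence.
\end{remark}

\end{document}
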